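\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
{\large \bf Five local Hamiltonian structures of \\ Plebanski's second heavenly equation}\\[8mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract}

\noindent Written for the components of the metric, Plebanski's second heavenly equation is Hamiltonian with respect to five compatible differential operators. We construct these operators and their Hamiltonians, and prove that every local Hamiltonian structure is a linear combination of them. Four more structures become local modulo diffeomorphisms. Thus self-dual gravity carries nine compatible local Poisson brackets, whose linear combinations are labelled by binary octics.

\section{Introduction}

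A self-dual vacuum metric can be brought locally to Plebanski's form \cite{pleb}
\[
ds^2=dt\,dy+dx\,dz-u_{xx}\,dy^2+2u_{tx}\,dy\,dz-u_{tt}\,dz^2 ,
\]
where the potential solves the second heavenly equation
\begin{equation}
u_{tt}u_{xx}-u_{tx}^2+u_{xz}+u_{ty}=0 . \label{heaven}
\end{equation}
The purpose of this paper is to find all local Hamiltonian structures of (\ref{heaven}).

Dunajski and Mason \cite{dm} gave a recursion operator and a bi-Hamiltonian formulation for the heavenly equations. Neyzi, Nutku and Sheftel \cite{nns} wrote (\ref{heaven}) as a two-component system and found three Hamiltonian representations, with operators $J_n={\cal R}^nJ_0$, $n=0,1,2$. Only $J_0$ is a differential operator. They noted that the sequence can be continued, but gave no further operator or Hamiltonian. Their method was later applied to the complex Monge-Amp\`ere equation \cite{nsky}, the mixed heavenly and Husain equations \cite{sy10}, the general and first heavenly equations \cite{smy,sy16} and equations of Hirota type \cite{sy18}. As far as we know, three is the largest number of Hamiltonian representations obtained for any of these equations. The nonlocal operators in \cite{nns,sy16} were tested with Olver's criterion \cite{olv}, whose validity for such operators is stated in \cite{sy16} as a conjecture.

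We shall prove the following three results.
\begin{itemize}
\item[(A)] {\it In the variables $u_{xx},u_{tx},u_{tt}$ the operators $J_0,\dots,J_4$ become compatible third order differential Hamiltonian operators, and the flow is Hamiltonian with respect to each of them.}
\item[(B)] {\it Every local operator in these variables that is invariant under the flow, of whatever order, is a linear combination of these five. Passing to higher $x$-derivatives produces no further one.}
\item[(C)] {\it Modulo diffeomorphisms, the operator $f({\cal R})J_0$, with $f$ a polynomial, is local if and only if $\deg f\le8$. The nine resulting brackets are compatible and are given by a coordinate-free formula on all initial data of self-dual gravity.}
\end{itemize}

Several ingredients have precedents. That the second derivatives of ${\cal R}^2\varphi$ are local in $\varphi$ appears in \cite{dm}. Passing to derivatives of a potential in order to obtain third order operators is familiar from the associativity equations \cite{fgmn}. Finite families of local brackets attached to polynomial Lax pencils occur in \cite{af,rs}, and our proof of the Jacobi identity is modelled on the classical $r$-matrix calculation. In (C) we use the initial data of Ashtekar, Jacobson and Smolin \cite{ajs} and the weak Poisson structures of Lyakhovich and Sharapov \cite{ls}. Related structures for free massless fields were found in \cite{kls}.

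Section \ref{sec-form} introduces the first order system for the metric, and section \ref{sec-rec} turns the recursion operator into a three-term recurrence. The five operators and their Hamiltonians are given in section \ref{sec-five}, and section \ref{sec-jacobi} proves the Jacobi identities, which completes (A). Sections \ref{sec-allrec} and \ref{sec-allham} prove (B), and section \ref{sec-nine} proves (C).

\section{First order form in the metric variables}
\label{sec-form}

Put $q=u_t$ and
\[
a=u_{xx},\qquad b=q_x,\qquad p=-q_y-u_{xz},\qquad c=\frac{p+b^2}{a}.
\]
We assume $a>0$; the case $a<0$ is identical. Equation (\ref{heaven}) is then the system of \cite{nns},
\begin{equation}
u_t=q,\qquad q_t=c . \label{uq}
\end{equation}
The vector field $B=(p,b,a)$ on $(x,y,z)$-space is the curl of the 1-form $u_x\,dy-q\,dz$. It obeys the closed quasilinear system
\begin{equation}
B_t=\curl(b\,dy-c\,dz)=(-c_y-b_z,\;c_x,\;b_x),\qquad \dv B=0, \label{metric}
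\end{equation}
which we call the metric system.

Conversely, (\ref{metric}) implies locally that $(a,b,c)=(u_{xx},u_{tx},u_{tt})$ for some $u$, and that the left-hand side of (\ref{heaven}) is independent of $t$ and $x$. It can be made zero by adding a term $x\,g(y,z)$ to $u$. We also write $B$ for the operator $pD_x+bD_y+aD_z$.

A perturbation $\Phi=(\varphi,\psi)^T$ of $(u,q)$ evolves by $\Phi_t={\cal L}\Phi$ and changes $B$ by ${\cal C}\Phi$, where
\begin{gather*}
{\cal L}=\begin{pmatrix}0&1\\ -a^{-1}(cD_x^2+D_xD_z)&a^{-1}(2bD_x-D_y)\end{pmatrix},\\
{\cal C}\Phi=\curl(\varphi_x\,dy-\psi\,dz)=(-\psi_y-\varphi_{xz},\;\psi_x,\;\varphi_{xx}).
\end{gather*}

Let ${\cal V}$ be the algebra of smooth functions of $t,x,y,z$ and finitely many spatial derivatives of $u,q$, on the region $a>0$. Let ${\cal O}$ be the ring of polynomials in $D_y,D_z$ whose coefficients are formal series $\sum_{i\le N}v_iD_x^i$ with $v_i\in{\cal V}$. It contains all differential operators in $x,y,z$, as well as $D_x^{-1}$. A $2\times2$ matrix $J$ over ${\cal O}$ is called {\it invariant} if
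\[
J_t={\cal L}J+J{\cal L}^\dagger ,
\]
where the coefficients of $J$ are differentiated along (\ref{uq}).

A {\it local operator} for the metric system is a $3\times3$ matrix ${\cal P}$ of differential operators with coefficients in ${\cal V}$ such that $\dv\circ{\cal P}=0$ and ${\cal P}\circ\operatorname{grad}=0$. These two conditions say that ${\cal P}$ respects the constraint $\dv B=0$. It is invariant if ${\cal P}_t=F'{\cal P}+{\cal P}F'^{\dagger}$, where $F'$ is the linearization of the right-hand side of (\ref{metric}). A Hamiltonian flow preserves its Poisson bracket, so every Hamiltonian operator of the flow is invariant. Since $F'{\cal C}={\cal C}{\cal L}$ and ${\cal C}$ has constant coefficients, ${\cal C}J{\cal C}^\dagger$ is invariant whenever $J$ is.

\section{Recursion operator}
\label{sec-rec}

We take from \cite{nns} the operators
\[
K=\begin{pmatrix}bD_x+D_xb-D_y&-a\\ a&0\end{pmatrix},\qquad
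{\cal R}=\begin{pmatrix}D_x^{-1}(bD_x-D_y)&-D_x^{-1}a\\ cD_x+D_z&-b\end{pmatrix},
\]
together with two facts proved there: $J_0=K^{-1}$ is a Hamiltonian operator of (\ref{uq}), and ${\cal R}_t=[{\cal L},{\cal R}]$. Hence all $J_n={\cal R}^nJ_0$ are invariant.

Write ${\cal R}^n\Phi=(\varphi_n,\psi_n)^T$, so that
\begin{equation}
\varphi_{n+1,x}+\varphi_{n,y}=b\varphi_{n,x}-a\psi_n,\qquad
\psi_{n+1}=c\varphi_{n,x}+\varphi_{n,z}-b\psi_n . \label{steps}
\end{equation}
These relations give $b\varphi_{n+1,x}-a\psi_{n+1}=-B\varphi_n$, and therefore
\begin{equation}
\varphi_{n+2,x}+\varphi_{n+1,y}+B\varphi_n=0 . \label{three}
\end{equation}
By the first relation in (\ref{steps}), $\Phi$ is determined by $\varphi_0,\varphi_1$, and
\begin{equation}
K\Phi=\bigl(D_x(\varphi_1+b\varphi_0),\;a\varphi_0\bigr)^T . \label{Kphi}
\end{equation}

\section{Five Hamiltonian structures}
\label{sec-five}

Let $\theta=\delta H/\delta B$ be the variational derivative of a functional of $B$. Expand its curl in the frame $B,\partial_y,\partial_x$:
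\begin{equation}
E=(E^1,E^2,E^3)=\curl\theta=\eta_0B+\eta_1\partial_y+\eta_2\partial_x . \label{eta}
\end{equation}
Explicitly, $\eta_0=E^3/a$, $\eta_1=E^2-b\eta_0$ and $\eta_2=E^1-p\eta_0$. We define
\[
{\cal P}_n\theta=\curl\alpha,\qquad n=0,\dots,4,
\]
where the 1-form $\alpha$ has the following values on this frame:
\begin{equation}
\begin{array}{c|ccc}
n&\alpha(B)&\alpha(\partial_y)&\alpha(\partial_x)\\ \hline
0&-\eta_{0,y}-\eta_{1,x}&-\eta_{0,x}&0\\
1&B\eta_0&-\eta_{1,x}&0\\
2&B\eta_1&B\eta_0+\eta_{1,y}&0\\
3&0&B\eta_1&-\eta_{2,x}\\
4&0&B\eta_2&B\eta_1+\eta_{2,y}
\end{array} \label{table}
\end{equation}
Each ${\cal P}_n$ is a local operator of third order. Its coefficients are polynomial in $1/a$, $B$ and the derivatives of $B$.

These are the operators $J_n$ in the metric variables:
\begin{equation}
{\cal P}_n={\cal C}J_n{\cal C}^\dagger,\qquad n=0,\dots,4. \label{PJ}
\end{equation}
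To see this, note that ${\cal C}^\dagger\theta=(-E^2_x,-E^3)^T$ and put $\Phi=J_0{\cal C}^\dagger\theta$. Formula (\ref{Kphi}) gives $\varphi_0=-\eta_0$ and $\varphi_1=-\eta_1$. Comparing (\ref{three}) with $\dv E=0$ gives $\varphi_2=-\eta_2$.

Now ${\cal C}{\cal R}^n\Phi$ is the curl of $\beta_n=\varphi_{n,x}\,dy-\psi_n\,dz$. By (\ref{steps}), the values of $\beta_n$ on the frame are
\[
(\varphi_{n+1,x}+\varphi_{n,y},\;\varphi_{n,x},\;0).
\]
With (\ref{three}) these are the rows $n=0,1,2$ of (\ref{table}). For $n=3,4$ we use instead the form $\beta_n+d\varphi_{n-1}$, which has the same curl. By (\ref{three}) its values are $(0,\,-B\varphi_{n-2},\,\varphi_{n-1,x})$. Since $\varphi_{3,x}=-\varphi_{2,y}-B\varphi_1$, we obtain the last two rows. This proves (\ref{PJ}), and with it the invariance of the ${\cal P}_n$.

The metric system has the {\it five-Hamiltonian representation}
\begin{equation}
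B_t={\cal P}_0\,\delta H_1={\cal P}_1\,\delta H_0={\cal P}_2\,\delta H_{-1}={\cal P}_3\,\delta H_{-2}={\cal P}_4\,\delta H_{-3}. \label{fiveham}
\end{equation}
The densities and the corresponding $\eta$'s are
\[
\begin{array}{ll}
{\cal H}_1=\frac12q^2a-\frac12u_xu_z, & (\eta_0,\eta_1)=(-q,-u_z),\\[1mm]
{\cal H}_0=xqa, & (\eta_0,\eta_1)=(-x,-q),\\[1mm]
{\cal H}_{-1}=-xu_x-yqa, & (\eta_0,\eta_1)=(y,-x),\\[1mm]
{\cal H}_{-2}=-xya, & (\eta_0,\eta_1,\eta_2)=(0,y,-x),\\[1mm]
{\cal H}_{-3}=\frac12y^2a, & (\eta_0,\eta_1,\eta_2)=(0,0,y).
\end{array}
\]
The first three are the Hamiltonians of \cite{nns}, up to a divergence. They involve the potentials, and for them $E^2,E^3$ are read off from $\delta H=\int(E^2\varphi_x-E^3\psi)$. This is sufficient because $\eta_2$ does not enter the first three rows of (\ref{table}).

The last two Hamiltonians are new. Their densities are total derivatives in terms of $u$, so they are invisible in the two-component form. As functionals of $B$ they are nontrivial, since $E\ne0$.

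To verify (\ref{fiveham}), substitute the $\eta$'s into (\ref{table}). For $n=0,1,2$ the result is $(-p,b,0)$, that is, $\alpha=b\,dy-c\,dz$. For $n=3,4$ it is $(0,b,1)$, that is, $\alpha=b\,dy-c\,dz+dx$. In all five cases $\curl\alpha$ is the right-hand side of (\ref{metric}).

\section{Jacobi identities and compatibility}
\label{sec-jacobi}

We now prove that {\it every linear combination of ${\cal P}_0,\dots,{\cal P}_4$ is skew and satisfies the Jacobi identity}. The proof is given in a more general form, which will also yield (C).

A {\it closed framing} \cite{fls} of a ball in $\mathbb R^3$, or of $\mathbb R^3$ itself, is a triple of closed 2-forms that are linearly independent at each point. We write
\[
\sigma(\lambda)=\sigma_0+\lambda\sigma_1+\lambda^2\sigma_2,\qquad \sigma_k=i_{V_k}(dx\wedge dy\wedge dz),
\]
and $V(\lambda)=\sum_k\lambda^kV_k$. The data of the metric system, which we call heavenly data, are the framings with $(V_0,V_1,V_2)=(B,\partial_y,\partial_x)$.

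Fix $m=0$ or $m=2$, and let only $\sigma_0,\dots,\sigma_m$ vary. A tangent vector is $\delta\sigma=d\gamma$, where $\gamma(\lambda)=\sum_{j\le m}\gamma_j\lambda^j$ is a polynomial in $\lambda$ with values in 1-forms. A covector $\eps$ consists of closed compactly supported 2-forms $\eps_0,\dots,\eps_m$, and the pairing is $\langle\gamma,\eps\rangle=\sum_j\int\gamma_j\wedge\eps_j$. Expand $\eps_j=\sum_kM_{jk}\sigma_k$ and put
\[
\eta_n=M_{0n}\quad(0\le n\le2),\qquad \eta_n=M_{n-2,2}\quad(2\le n\le m+2).
\]
We call $\eps$ {\it admissible} if $M_{jk}=\eta_{j+k}$ for all $j,k$. For $m=0$ every covector is admissible, and we recover (\ref{eta}). For an admissible covector, closedness reads
\begin{equation}
\sum_{k=0}^2d\eta_{j+k}\wedge\sigma_k=0,\qquad j=0,\dots,m. \label{closed}
\end{equation}

Let $P(\lambda,\mu)$ be a polynomial with constant coefficients, of degree at most $m+3$ in $\lambda$ and at most $m+1$ in $\mu$. Then
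\begin{equation}
\Omega(\lambda,\mu)=\frac{P(\mu,\lambda)\sigma(\lambda)-P(\lambda,\mu)\sigma(\mu)}{\lambda-\mu}=\sum_{i,j=0}^{m+2}\Omega_{ij}\lambda^i\mu^j \label{Omega}
\end{equation}
is a symmetric polynomial with closed coefficients. If $\eta$ and $\xi$ are the sequences of $\eps$ and $\eps'$, the formula
\begin{equation}
\Pi_P(\eps,\eps')=\sum_{i,j}\int\eta_i\,d\xi_j\wedge\Omega_{ij} \label{Pi}
\end{equation}
therefore defines a skew local bivector, which is linear in $P$.

Formula (\ref{Pi}) also makes sense, and is skew, for 2-forms that are not closed. We define the Hamiltonian vector $\alpha(\lambda)$ of $\eps$ by requiring $\langle\alpha,\eps'\rangle=\Pi_P(\eps,\eps')$ for all $\eps'$, closed or not. Writing $(\;)_j$ for the coefficient of $\lambda^j$, we have
\begin{equation}
(\alpha\wedge\sigma)_j=-\sum_id\eta_i\wedge\Omega_{ij},\qquad j=0,\dots,m+2. \label{ham}
\end{equation}
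For $m=0$ and $P=1,\lambda,\lambda^2,\lambda^2\mu,\lambda^3\mu$, the polynomial (\ref{Omega}) is, in this order,
\begin{gather*}
\sigma_1+(\lambda+\mu)\sigma_2,\qquad \lambda\mu\sigma_2-\sigma_0,\qquad -(\lambda+\mu)\sigma_0-\lambda\mu\sigma_1,\\
\lambda\mu(\lambda\mu\sigma_2-\sigma_0),\qquad -\lambda\mu\bigl((\lambda+\mu)\sigma_0+\lambda\mu\sigma_1\bigr).
\end{gather*}
On heavenly data, (\ref{ham}) then reproduces the five rows of (\ref{table}). So it suffices to prove that {\it for every $P$ the Jacobi identity for $\Pi_P$ holds on admissible covectors}.

We first vary $\Pi_P(\eps^1,\eps^2)$ in a direction $\gamma$, keeping the admissible covectors $\eps^1,\eps^2$ fixed. Let $\eta^s$ and $\alpha^s$ be the sequence and the Hamiltonian vector of $\eps^s$. Let $\Omega[\gamma]$ be (\ref{Omega}) with $\gamma$ in place of $\sigma$, so that $\delta\Omega=d\Omega[\gamma]$.

Since $\eps^2$ is fixed, its matrix varies according to $\sum_k\delta M_{jk}\sigma_k=-\sum_k\eta^2_{j+k}d\gamma_k$. By the definition of $\alpha^1$, the contribution of $\delta\eta^2$ is therefore $-\sum_n\int\eta^2_n(\alpha^1\wedge d\gamma)_n$. The contribution of $\delta\eta^1$ follows by skew symmetry. Altogether,
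\begin{multline}
\delta_\gamma\Pi_P(\eps^1,\eps^2)=\int\Bigl(\sum_{i,j}d\eta^1_i\wedge d\eta^2_j\wedge\Omega_{ij}[\gamma]\\
-\sum_n\eta^2_n(\alpha^1\wedge d\gamma)_n+\sum_n\eta^1_n(\alpha^2\wedge d\gamma)_n\Bigr). \label{vary}
\end{multline}

The Jacobi identity is the vanishing of the cyclic sum of $\delta_{\alpha^3}\Pi_P(\eps^1,\eps^2)$. By Stokes' theorem,
\begin{equation}
\int g\,(\gamma\wedge d\alpha-\alpha\wedge d\gamma)=\int dg\wedge\gamma\wedge\alpha \label{stokes}
\end{equation}
for compactly supported $g$. Hence the cyclic sum is $\int T$, where $\nu^s_n=d\eta^s_n$ and
\begin{equation}
T=\sum_{\rm cyclic}\Bigl(\sum_{i,j}\nu^1_i\wedge\nu^2_j\wedge\Omega_{ij}[\alpha^3]+\sum_n\nu^2_n\wedge(\alpha^3\wedge\alpha^1)_n\Bigr). \label{T}
\end{equation}

What remains is linear algebra at one point. Let ${\cal W}$ be the vector space of all $(\nu_0,\dots,\nu_{m+2};\alpha)$ that satisfy (\ref{closed}) and (\ref{ham}) with $\nu_n$ in place of $d\eta_n$. We shall show that on ${\cal W}\times{\cal W}\times{\cal W}$
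\begin{equation}
T=-\sum_{i,j,k=0}^{m+2}\kappa_{ijk}\,\nu^1_i\wedge\nu^2_j\wedge\nu^3_k , \label{exact}
\end{equation}
with constants $\kappa_{ijk}$ that depend only on $P$. When $\nu^s_n=d\eta^s_n$ the right-hand side is exact, so $\int T=0$, as required.

To define the constants, put $r(\lambda,\mu)=P(\lambda,\mu)/(\lambda-\mu)$, $r_{ij}=r(\lambda_i,\lambda_j)$ and
\[
\kappa=r_{12}r_{32}+r_{23}r_{13}+r_{31}r_{21}.
\]
The residues of the first and third terms at $\lambda_1=\lambda_2$ cancel. By cyclic symmetry $\kappa$ is a polynomial. As $\lambda_2\to\infty$, the first term is $O(\lambda_2^{2m})$ and the other two are $O(\lambda_2^{m+2})$. Since $m\le2$, the degree of $\kappa$ in each variable is at most $m+2$. We let $\kappa_{ijk}$ be the coefficient of $\lambda_1^i\lambda_2^j\lambda_3^k$.

Call an element of ${\cal W}$ elementary if $\nu_n=\lambda^n\nu$ for some number $\lambda$ and some $\nu$ with $\nu\wedge\sigma(\lambda)=0$. We claim that elementary elements, with $\lambda$ in any given infinite set, span ${\cal W}$.

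Suppose that a linear functional $\sum_n\nu_n(v_n)$ vanishes on all such sequences. Then $v(\lambda)=\sum_nv_n\lambda^n$ is parallel to $V(\lambda)$ for infinitely many $\lambda$. In the basis $V_0,V_1,V_2$ we have $V(\lambda)=(1,\lambda,\lambda^2)$, so $v(\lambda)$ is $V(\lambda)$ times a polynomial of degree at most $m$. The functional is thus a combination of the left-hand sides of (\ref{closed}). Hence the elementary sequences span all solutions of (\ref{closed}). Each of them can be completed by some $\alpha$, because the map $\alpha\mapsto\alpha\wedge\sigma$ is onto the polynomials of degree at most $m+2$. Finally, the elements with all $\nu_n=0$ are themselves elementary. This proves the claim.

It is therefore enough to check (\ref{exact}) for $\nu^s_n=\lambda_s^n\nu^s$ with distinct $\lambda_1,\lambda_2,\lambda_3$. We have
\[
\Omega(\lambda,\mu)=-r(\mu,\lambda)\sigma(\lambda)-r(\lambda,\mu)\sigma(\mu),
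\]
so (\ref{ham}) gives
\begin{equation}
\bigl(\alpha^s(\lambda_j)-r_{sj}\nu^s\bigr)\wedge\sigma(\lambda_j)=0,\qquad s\ne j. \label{plane}
\end{equation}
Every term of (\ref{T}) now contains the $\alpha$'s evaluated at just one of the points $\lambda_j$. The terms belonging to $\lambda_2$ are
\begin{multline*}
-r_{12}\,\nu^1\wedge\nu^2\wedge\alpha^3(\lambda_2)-r_{32}\,\nu^2\wedge\nu^3\wedge\alpha^1(\lambda_2)+\nu^2\wedge\alpha^3(\lambda_2)\wedge\alpha^1(\lambda_2)\\
=\nu^2\wedge\bigl(\alpha^3(\lambda_2)-r_{32}\nu^3\bigr)\wedge\bigl(\alpha^1(\lambda_2)-r_{12}\nu^1\bigr)-r_{12}r_{32}\,\nu^1\wedge\nu^2\wedge\nu^3 .
\end{multline*}
By (\ref{plane}), the three factors of the first product on the right all annihilate the nonzero vector $V(\lambda_2)$. In three dimensions their product must vanish. Summing cyclically, we get $T=-\kappa\,\nu^1\wedge\nu^2\wedge\nu^3$, which is (\ref{exact}).

This completes the proof of (A). The proof of the Jacobi identity involves no nonlocal operator, so it does not depend on the conjecture in \cite{sy16}.

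\section{Classification of recursion operators}
\label{sec-allrec}

We show next that {\it every $2\times2$ matrix $U$ over ${\cal O}$ with $U_t=[{\cal L},U]$ is a polynomial in ${\cal R}$ with constant coefficients}.

Introduce the operators
\[
X=D_y+aD_t-bD_x,\qquad Y=D_z+cD_x-bD_t ,
\]
which commute by virtue of (\ref{heaven}). The linearization of (\ref{heaven}) is
\[
\Box=D_tX+D_xY=XD_t+YD_x .
\]
The quotient ${\cal O}[D_t]/{\cal O}[D_t]\Box$ is a free ${\cal O}$-module with basis $1,D_t$, and $D_t$ acts on this basis through ${\cal L}$. The equation for $U$ therefore says that $U(1,D_t)^T=(S,D_tS)^T$ in the quotient, where $S=U_{11}+U_{12}D_t$ and
\begin{equation}
\Box S=S'\Box\quad\text{for some }S'\in{\cal O}[D_t]. \label{SS}
\end{equation}
In particular, $S$ determines $U$. The operator ${\cal R}$ corresponds to $\rho=-D_x^{-1}X$, for which $\Box\rho=-XD_x^{-1}\Box$. More generally, $f({\cal R})$ corresponds to $f(\rho)$ reduced modulo $\Box$.

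Filter ${\cal O}[D_t]$ by the total order in all four derivatives. The principal symbol of $\Box$ is
\[
h(k)=k_t(k_y+ak_t-bk_x)+k_x(k_z+ck_x-bk_t).
\]
Let $S\ne0$ have order $N\in\mathbb Z$ and principal symbol $s$. From $[\Box,S]=(S'-S)\Box$ it follows that the Poisson bracket
\[
\{h,s\}=\sum_\mu\Bigl(\frac{\partial h}{\partial k_\mu}D_\mu s-D_\mu h\,\frac{\partial s}{\partial k_\mu}\Bigr)
\]
vanishes on the cone $h=0$.

On this cone we use as coordinates $k_x$, $\tau=k_t/k_x$ and the symbol $\lambda$ of $\rho$. Then
\[
k_y=(b-\lambda)k_x-ak_t,\qquad k_z=(b+\lambda)k_t-ck_x ,
\]
and $s=k_x^Ng$ with $g\in{\cal V}[\tau,\lambda]$. We have $g\ne0$, because $s$ has degree at most one in $k_t$ and so is not a multiple of $h$. Put
\begin{gather*}
\nabla=\tau(X+\lambda D_x)+(Y-\lambda D_t),\\
W(\tau)=u_{xxx}\tau^3-3u_{txx}\tau^2+3u_{ttx}\tau-u_{ttt}.
\end{gather*}
Direct differentiation of $h$ gives, on the cone and for $v\in{\cal V}$,
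\[
\{h,v\}=k_x\nabla v,\qquad \{h,k_x\}=-\tfrac13k_x^2W',\qquad \{h,\tau\}=k_xW .
\]
Also $\{h,\lambda\}=0$, since $\rho$ satisfies (\ref{SS}). Hence
\begin{equation}
\nabla g+Wg_\tau-\tfrac N3W'g=0 . \label{transport}
\end{equation}

Suppose that $g$ involves derivatives of $u$ of order at most $j$, where $j\ge2$. For a covector $\zeta$ with $h(\zeta)=0$, let $g^{[j]}(\zeta)$ be the derivative of $g$ along the variation $\delta u_{\mu_1\dots\mu_j}=\zeta_{\mu_1}\cdots\zeta_{\mu_j}$, with the lower derivatives fixed. The form $h$ is nondegenerate of signature $(2,2)$, so every polynomial vanishing on its real cone is a multiple of $h$. By duality, these variations span all the variations of the $j$th derivatives that (\ref{heaven}) allows. Thus $g^{[j]}\equiv0$ means that $g$ has order less than $j$. Moreover, $(\nabla g)^{[j+1]}=\nabla(\zeta)\,g^{[j]}$, where
\begin{equation}
\nabla(\zeta)=\tau\bigl(\zeta_y+a\zeta_t-b\zeta_x+\lambda\zeta_x\bigr)+\bigl(\zeta_z+c\zeta_x-b\zeta_t-\lambda\zeta_t\bigr) \label{nabla}
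\end{equation}
is nonzero on a dense subset of the cone.

If $j\ge3$, only the first term of (\ref{transport}) contains derivatives of order $j+1$, so $g^{[j]}=0$. Hence $g$ has order at most two. Varying the third derivatives in (\ref{transport}) now gives
\begin{equation}
\nabla(\zeta)\,g^{[2]}+(\tau\zeta_x-\zeta_t)^2\bigl((\tau\zeta_x-\zeta_t)g_\tau-N\zeta_xg\bigr)=0 . \label{third}
\end{equation}
For arbitrary $\zeta_x,\zeta_t$ choose $\zeta_y,\zeta_z$ so that both brackets in (\ref{nabla}) vanish. Then $h(\zeta)=0$ and the first term of (\ref{third}) drops out. Taking $\zeta_x=0$ gives $g_\tau=0$, and then $Ng=0$. So $N=0$.

Returning to (\ref{third}) with general $\zeta$, we find $g^{[2]}=0$. Thus $g$ has order at most one, and (\ref{transport}) splits into
\[
D_yg+aD_tg+(\lambda-b)D_xg=0,\qquad (Y-\lambda D_t)g=0 .
\]
Use the second derivatives other than $u_{xz}$ as independent coordinates. In the first equation, the coefficients of $u_{yy}$ and $u_{yz}$ show that $g$ is independent of $u_y$ and $u_z$. Those of $u_{ty}$ and $u_{xy}$ then remove $u_t$ and $u_x$, and that of $u_y$ removes $u$. As $a$ and $b$ are arbitrary, $g_t=g_x=g_y=0$. The second equation gives $g_z=0$.

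Therefore $g=f(\lambda)$ is a polynomial with constant coefficients. The scalar operator corresponding to $U-f({\cal R})$ satisfies (\ref{SS}) and is either zero or of negative order. We have just shown that a nonzero solution has order zero. Hence $U=f({\cal R})$.

\section{Classification of Hamiltonian structures}
\label{sec-allham}

If $J$ is invariant, then $U=JK$ satisfies $U_t=[{\cal L},U]$. So {\it every invariant matrix over ${\cal O}$ has the form $J=f({\cal R})J_0$}. Neither skew symmetry nor the Jacobi identity has been assumed here.

To decide which of these operators are local, put $\Delta_0=1$ and $\Delta_\ell={\rm diag}(D_x^\ell,D_x^{\ell-1})$ for $\ell\ge1$. Then $\Delta_\ell J\Delta_\ell^\dagger$ is $J$ written in the variables $(D_x^\ell u,D_x^{\ell-1}q)$. We claim that
\begin{equation}
\Delta_\ell\,f({\cal R})J_0\,\Delta_\ell^\dagger\ \text{ is differential}\iff\deg f\le\min(2\ell,4). \label{count}
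\end{equation}

Sufficiency is clear for $\ell=0$. For $\ell=1$ it follows from the first three rows of (\ref{table}), which express $\beta_n$ itself through $E^2$ and $E^3$. For $\ell\ge2$ it follows from (\ref{PJ}).

For necessity, let $Z_n$ be the upper left entry of $J_n$. By (\ref{Kphi}) and (\ref{three}),
\[
Z_0=0,\qquad Z_1=D_x^{-1},\qquad Z_{n+2}=-D_x^{-1}(D_yZ_{n+1}+BZ_n).
\]
Give $D_y$ weight one, $D_z$ weight two, and $D_x$ and functions weight zero. Then $Z_n$ has weight $n-1$. Its top part is the sum of all words of weight $n-1$ in $-D_x^{-1}D_y$ and $-D_x^{-1}aD_z$, multiplied on the right by $D_x^{-1}$. In this top part $D_y$ and $D_z$ may be commuted with $a$. In particular, the $J_n$ are linearly independent.

Let $f$ be monic of degree $n\ge1$, and consider the upper left entry of the operator in (\ref{count}). Its coefficient of $D_y^{n-1}$ is $\pm D_x^{2\ell-n}$, which forces $n\le2\ell$. If $n\ge5$, its coefficient of $D_y^{n-5}D_z^2$ is, up to sign,
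\begin{equation}
\sum_{i+j+l=n-5}D_x^{\ell-i-1}\,a\,D_x^{-j-1}\,a\,D_x^{\ell-l-1}. \label{obstruction}
\end{equation}
This expression is quadratic in $a$. Polarize it and substitute $e^{\omega x}$ and $e^{\omega'x}$, with distinct nonzero $\omega,\omega'$. Apart from an exponential factor, its symbol becomes the expansion at $k=\infty$ of
\[
\sum_{i+j+l=n-5}(k+\omega+\omega')^{\ell-i-1}k^{\ell-l-1}\bigl[(k+\omega)^{-j-1}+(k+\omega')^{-j-1}\bigr].
\]
This function has a pole of order $n-4$ at $k=-\omega$, coming from the single term $j=n-5$. So (\ref{obstruction}) is not a differential operator for any $\ell$, and (\ref{count}) is proved.

Finally, let ${\cal P}$ be an invariant local operator for the metric system. The map
\[
{\cal C}^-(\delta p,\delta b,\delta a)=(D_x^{-2}\delta a,\;D_x^{-1}\delta b)^T
\]
satisfies ${\cal C}^-{\cal C}=1$, and ${\cal C}{\cal C}^-$ is the identity on divergence-free columns. Hence ${\cal P}={\cal C}J{\cal C}^\dagger$ with $J={\cal C}^-{\cal P}({\cal C}^-)^\dagger$. The invariance of ${\cal P}$ reads
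\[
{\cal C}\,(J_t-{\cal L}J-J{\cal L}^\dagger)\,{\cal C}^\dagger=0 ,
\]
so $J$ is invariant, and $J=f({\cal R})J_0$. Up to the order of rows and columns, $\Delta_2J\Delta_2^\dagger$ is a block of ${\cal P}$, so it is differential. By (\ref{count}), $\deg f\le4$, and ${\cal P}$ is a linear combination of ${\cal P}_0,\dots,{\cal P}_4$. This proves (B).

\section{Poisson structures modulo diffeomorphisms}
\label{sec-nine}

We now give up Plebanski's coordinates. A self-dual vacuum metric of split signature is described locally by a quadratic polynomial $\Sigma(\lambda)$ of 2-forms with $d\Sigma=0$, $\Sigma\wedge\Sigma=0$ and $\Sigma_1\wedge\Sigma_1\ne0$ \cite{pleb,dm}. For solutions of (\ref{heaven}) it is
\[
\Sigma(\lambda)=dt\wedge dx+d(u_x\,dy-u_t\,dz)+\lambda(dy\wedge dt+dz\wedge dx)+\lambda^2dy\wedge dz ,
\]
and its restriction to $t={\rm const}$ gives the heavenly data. In general, the restriction of $\Sigma$ to a non-null hypersurface is a closed framing, and these framings are the initial data of \cite{ajs}. We are thus in the case $m=2$ of section \ref{sec-jacobi}.

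A vector field $v$ on space-time changes $\sigma$ by $d\gamma$, where $\gamma$ is the restriction of $i_v\Sigma$. From $\Sigma\wedge\Sigma=0$ we get
\begin{equation}
\gamma(\lambda)\wedge\sigma(\lambda)=0 . \label{gauge}
\end{equation}
At each point (\ref{gauge}) consists of five independent conditions on nine components, and the map $v\mapsto\gamma$ is injective. So the solutions of (\ref{gauge}), which we call gauge vectors, are exactly the infinitesimal diffeomorphisms, including those that move the hypersurface. The heavenly flow itself is one of them.

The covectors that annihilate all gauge vectors are exactly the admissible ones, for which $\langle\gamma,\eps\rangle=\sum_n\int\eta_n(\gamma\wedge\sigma)_n$. Following \cite{ls}, a bivector is called a {\it weak Poisson structure} if two tensors vanish on such covectors: its Jacobi trivector, and its Lie derivative along every gauge vector field. It then defines a Poisson bracket on gauge-invariant functionals.

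{\it For every $P$ of degree at most five in $\lambda$ and three in $\mu$, the local bivector (\ref{Pi}) is a weak Poisson structure on the space of all closed framings.} The Jacobi identity was proved in section \ref{sec-jacobi}. For the Lie derivative, let $\gamma$ be a local vector field that satisfies (\ref{gauge}) identically in $\sigma$. Then
\[
(L_\gamma\Pi_P)(\eps^1,\eps^2)=\delta_\gamma\Pi_P(\eps^1,\eps^2)-\langle\delta_{\alpha^1}\gamma,\eps^2\rangle+\langle\delta_{\alpha^2}\gamma,\eps^1\rangle .
\]
Differentiating (\ref{gauge}) gives $\delta_\alpha\gamma\wedge\sigma=-\gamma\wedge d\alpha$. So the last two terms equal
\[
\sum_n\int\bigl(\eta^2_n(\gamma\wedge d\alpha^1)_n-\eta^1_n(\gamma\wedge d\alpha^2)_n\bigr).
\]
By (\ref{vary}) and (\ref{stokes}), the Lie derivative is then $\int T$ with $\nu^3_n=0$ and $\alpha^3=\gamma$. This third argument lies in ${\cal W}$, and (\ref{exact}) gives $T=0$.

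On admissible covectors $\Pi_P$ depends only on the polynomial
\[
f(\lambda)=P(\lambda,\lambda),\qquad \deg f\le8 .
\]
Indeed, a term $\lambda^i\mu^j\sigma(\mu)$ of $\Omega$ with $j\le2$ contributes nothing to (\ref{Pi}), by (\ref{closed}) for $\xi$. After an integration by parts, the same holds for $\lambda^i\mu^j\sigma(\lambda)$ with $i\le2$. If $P=(\lambda-\mu)w$, then $\Omega=-w(\mu,\lambda)\sigma(\lambda)-w(\lambda,\mu)\sigma(\mu)$ is a sum of such terms.

Every polynomial $f$ of degree at most eight arises in this way, and the brackets are compatible because $\Pi_P$ is linear in $P$. Formula (\ref{Omega}) is covariant under M\"obius transformations of $\lambda$ and $\mu$. So the brackets transform as binary octics under the $SL(2)$ rotations of the three 2-forms.

{\it On heavenly data, $\Pi_P$ is the bracket of $f({\cal R})J_0$.} For these data (\ref{closed}) is the recurrence (\ref{three}), so we may continue $\eta$ to an infinite solution of (\ref{three}). By (\ref{Kphi}) and (\ref{steps}), the bracket of $J_n$ is
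\begin{equation}
\int\bigl(\eta_n\xi_{0,y}+\eta_n\xi_{1,x}+\eta_{n+1}\xi_{0,x}\bigr). \label{Jn}
\end{equation}
Thus the bracket of $f({\cal R})J_0$ is (\ref{Pi}) with $\Omega$ replaced by $f(\lambda)(\sigma(\lambda)-\sigma(\mu))/(\lambda-\mu)$. This differs from (\ref{Omega}) by
\[
\frac{f(\lambda)-P(\mu,\lambda)}{\lambda-\mu}\,\sigma(\lambda)-\frac{f(\lambda)-P(\lambda,\mu)}{\lambda-\mu}\,\sigma(\mu).
\]
Both fractions are polynomials. The first term contributes nothing because $\eta$ solves (\ref{three}) for all $n$. The second contributes nothing because its fraction has degree at most two in $\mu$.

It remains to show that the nine brackets are independent and that the family stops there. We call a bracket {\it local modulo diffeomorphisms} if on admissible covectors it equals
\[
\sum_{i,j=0}^4\int\eta_i\Lambda_{ij}\xi_j ,
\]
where the $\Lambda_{ij}$ are differential operators whose coefficients depend on $\sigma$ and its derivatives. Consider the flat data $B=\partial_z$, where the $\Lambda_{ij}$ have constant coefficients. Take $\eta_0,\eta_1,\xi_0,\xi_1$ to be sufficiently high $x$-derivatives of arbitrary test functions. All the $\eta_n,\xi_n$ that we need are then compactly supported. Two brackets can therefore agree only if their Fourier symbols agree at every real $k$ with $k_x\ne0$.

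Evaluate the symbols on $\hat\eta_n(k)=\hat\xi_n(-k)=\lambda^n$, where $k_x\lambda^2+k_y\lambda+k_z=0$. By (\ref{Jn}), the symbol of $f({\cal R})J_0$ is $-\sqrt{-1}\,f(\lambda)(k_y+2\lambda k_x)$. It is not identically zero unless $f=0$, which proves independence. Now take $k=(-1/\lambda,1,0)$ and let $\lambda\to\infty$. This symbol equals $\sqrt{-1}\,f(\lambda)$. The symbol $\sum_{i,j}\lambda^{i+j}\Lambda_{ij}(-\sqrt{-1}\,k)$ of a local bracket is $O(\lambda^8)$, because $k$ stays bounded. Hence $f({\cal R})J_0$ is not local modulo diffeomorphisms if $\deg f>8$. This completes the proof of (C).

\section{Conclusion}

The tri-Hamiltonian structure of \cite{nns} is part of a larger local structure, which we have determined completely. The invariant operators over ${\cal O}$ are exactly the $f({\cal R})J_0$. The local ones form a space of dimension one in the variables $(u,q)$, three in the variables $(u_x,q)$, and five in the metric variables or in any higher $x$-derivatives. The five local operators are compatible in the sense of Magri \cite{magri}, and each has an explicit Hamiltonian. Modulo diffeomorphisms the dimension is nine, and the brackets no longer refer to a potential or to special coordinates.

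These results concern the algebraic structure of the equations. They assert nothing about the Cauchy problem or about completeness of the integrals in the sense of Liouville. The brackets of section \ref{sec-nine} are Poisson only in the weak sense defined there, and we have shown that nine is maximal only within the family $f({\cal R})J_0$.

\end{document}
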